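\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Sh}{Sh}

\title{Totally real fields with Galois groups $\PGL_2(\F_\ell)$ and $\Omega_d(\F_\ell)$}
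\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\PGL_2(\F_\ell)$ is the Galois group of infinitely many totally real extensions of $\Q$ for every prime $5\le\ell\le127$, and for twelve further primes up to $317$. Hence, for each of these primes, there are even two-dimensional Galois representations whose image contains $\SL_2(\F_\ell)$. We also prove that the simple groups $\Omega_d(\F_3)$ and $\Omega_d(\F_5)$ are Galois groups of totally real extensions of $\Q$ for every odd $d\ge215$. Both constructions reduce a family of motives at a prime where its lattice degenerates, in such a way that an entire eigenspace of complex conjugation falls into the radical. The proofs need no computer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The totally real inverse Galois problem}
For odd $\ell$, the only involution of $\SL_2(\F_\ell)$ is central. Any realization of this group over $\Q$ therefore contains a totally real field with group $\PSL_2(\F_\ell)$. This raises a more basic question: which groups of Lie type in odd characteristic are Galois groups of totally real fields? In dimension two, it asks for even Galois representations with large image.

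The known examples were found one group at a time. Sonn \cite{Sonn}, Mestre \cite{Mestre} and Kl\"uners \cite{Kluners} realized $\SL_2(\F_\ell)$ for $\ell=5,7,11$. K\"onig \cite{Konig} computed the first totally real $\PGL_2(\F_{11})$-field. Uttenthal \cite[Remark 20]{Utt} pointed out the lack of even examples for $\ell\ge13$, and Karabiyik \cite{Kar} then realized $\SL_2(\F_{13})$ and $\SL_2(\F_{19})$ by large computations on Hurwitz curves. Lim and Maire \cite{LM} construct non-odd $\ell$-adic representations with large image, but with small residual image.

Without the reality condition, geometry supplies these groups in abundance. Elliptic curves give $\PGL_2(\F_\ell)$, and Reiter \cite{Reiter} and Zywina \cite{Zywina} realized the simple groups $\Omega_d(\F_\ell)$ for odd $d\ge5$. The difficulty is that complex conjugation exchanges $H^{p,q}$ and $H^{q,p}$. It therefore has both eigenvalues $\pm1$, and these stay distinct modulo $\ell$. We give a way around this obstruction.

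\begin{theorem}\label{thm:A}
Let $\ell$ be a prime such that $5\le\ell\le127$ or
\[
\ell\in\{137,149,151,157,167,173,181,197,229,269,293,317\}.
\]
Then infinitely many totally real Galois extensions of $\Q$ have group $\PGL_2(\F_\ell)$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $\ell\in\{3,5\}$ and let $d\ge215$ be odd. There is a regular Galois extension of $\Q(t)$ with group $\Omega_d(\F_\ell)$ that specializes to infinitely many totally real extensions of $\Q$ with the same group.
\end{theorem}

We know of no earlier infinite family of simple groups of Lie type in odd characteristic with totally real realizations over $\Q$.

\begin{remark}
We do not realize $\SL_2(\F_\ell)$ itself over $\Q$ for any new $\ell$; see Corollary~\ref{cor:even} for what does follow. The existence of even representations with large image for infinitely many $\ell$ also remains open.
\end{remark}

\subsection{Degenerate lattices}\label{ss:lattices}
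Let $0<m<n$ be integers such that $m\equiv n\pmod4$ and $mn$ is not a square. Take a rational quadratic plane with orthogonal basis $u,r$, where $q(u)=n$ and $q(r)=-m$. For odd $k$ put
\[
v_k=\frac{u+kr}2,\qquad N_k=q(v_k)=\frac{n-mk^2}4 .
\]
Let $\Lambda=\Z v_1+\Z r$ and
\[
T=\Z e\oplus\Z f\oplus\Lambda,\qquad q(ae+bf+\lambda)=ab+q(\lambda).
\]
This is an even lattice of signature $(2,2)$ and determinant $mn$. The reflection $\sigma_r$ in $r$ sends $v_k$ to $v_{-k}$, so it preserves $T$. Let $\Gamma\le\Or(T)$ be generated by $-1$, by $\sigma_r$, and by the isometries that act trivially on $T^*/T$. Put
\[
\D=\{[z]\in\PP(T_\C): q(z)=0,\ (z,\bar z)>0\},\qquad X_{m,n}=\Gamma\backslash\D .
\]
The surface $X_{m,n}$ has a canonical model over $\Q$, recalled in \S\ref{ss:cover}.

\begin{theorem}\label{thm:rational}
For each prime $\ell$ in Theorem~\ref{thm:A}, there is a pair $(m,n)$ with $\ell\mid n$ and $\ell\nmid m$ such that $X_{m,n}$ is birational to $\PP^2$ over $\Q$.
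\end{theorem}

For a fundamental discriminant $n$, the surface $X_{1,n}$ is a Humbert surface. Elkies and Kumar \cite{EK} parametrized these over $\Q$ for $n<100$. Hirzebruch \cite[\S5.8]{Hir} showed that for a prime $\ell\equiv1\pmod4$, the surface $X_{1,\ell}$ is rational over $\C$ exactly when $\ell<193$ or $\ell\in\{197,229,269,293,317\}$. All of these primes appear in Theorem~\ref{thm:A}. Our proof adapts his method of blowing down modular curves and cusp curves.

\subsection{Constructing the fields}
If $\ell\mid n$ and $\ell\nmid m$, then $u$ spans the radical of $T/\ell T$. The quotient by the radical has dimension three and gives a $\PGL_2(\F_\ell)$-cover of $X_{m,n}$. On part of the real locus, complex conjugation is the reflection in $u$. This reflection is trivial on the quotient, so the fibers there are totally real.

Abelian surfaces give a concrete picture, which the proof does not use. Suppose that $A/\Q$ is principally polarized and has multiplication by $\sqrt\ell$ defined only over a quadratic field $F$. The kernel of $\sqrt\ell$ is still Galois stable. Its determinant is the cyclotomic character times the character of $F$, so it is even when $F$ is imaginary. The analogous descent for sporadic Bianchi newforms, such as those of \cite{FGT}, may be familiar to experts.

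For Theorem~\ref{thm:B} we use quadratic twists of an elliptic curve over $\Q(t)$, following Hall \cite{Hall} and Zywina \cite{Zywina}. Zywina excludes fibers of type $\mathrm I_\ell$. We impose as many of them as the geometric genus of the twisted surface, and let them absorb one eigenspace of complex conjugation. The real surface is built from a hyperbolic polygon, in the spirit of Orevkov \cite{Orevkov}.

\subsection{Overview}
Section~\ref{sec:common} deduces Theorem~\ref{thm:A} from Theorem~\ref{thm:rational}, which is proved in \S\ref{sec:three}. Theorem~\ref{thm:B} is proved independently in \S\ref{sec:large}. Section~\ref{sec:even} gives the consequences for even representations, and \S\ref{sec:tables} lists the numerical data.

\subsection{Notation}
The bilinear form of $q$ is $(x,y)=q(x+y)-q(x)-q(y)$, and $L^*$ is the dual of a lattice $L$. We write $\Omega(V)$ for the kernel of the spinor norm on $\SO(V)$. The Fricke group $\Gamma_0(N)^+$ is generated by $\Gamma_0(N)$ and $w_N$, and $X_0(N)^+=X_0(N)/w_N$. For $N\ge5$ we put
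\begin{equation}\label{eq:c}
c(N)=\frac{\psi(N)}{12}+\frac{\nu_2(N)}4+\frac{\nu_3(N)}6,
\end{equation}
where $\psi(N)=[\SL_2(\Z):\Gamma_0(N)]$ and $\nu_i(N)$ counts the elliptic points of order $i$ on $X_0(N)$.

\section{From a rational modular surface to a totally real field}\label{sec:common}

Fix $(m,n)$ and a prime $\ell\ge5$ with $\ell\mid n$ and $\ell\nmid m$. Write $X=X_{m,n}$. We use the tube coordinates
\[
z=e-q(w)f+w,\qquad w\in\Lambda_\C,\quad q(\operatorname{Im}w)>0,
\]
on $\D$. Translation of $w$ by an element of $\Lambda$ is induced by an isometry of $T$ that is trivial on $T^*/T$.

\subsection{The cover}\label{ss:cover}
Let $G=\SO(T_\Q)$. The Shimura datum $(G,\D)$ is of abelian type and has reflex field $\Q$. Its Hodge cocharacter is conjugate to the cocharacter $\mu$ given by $\mu(a)e=ae$, $\mu(a)f=a^{-1}f$ and $\mu(a)|_\Lambda=1$. Let $\Sh$ be the canonical model at infinite level \cite{Deligne}. Conjugation by $\sigma_r$ is an automorphism of the datum, so $\widetilde G=G(\A_f)\rtimes\langle\sigma_r\rangle$ acts on $\Sh$ over $\Q$. Moreover
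\[
\Sh(\C)=\Or(T_\Q)\backslash(\D\times\widetilde G).
\]
Let $K\le\widetilde G$ consist of the elements that preserve $T\otimes\widehat\Z$ and act on $T^*/T$ through $\langle-1,\sigma_r\rangle$. Then $K\cap\Or(T_\Q)=\Gamma$. The group $K$ contains $\mu(\widehat\Z^\times)$, and $\mu(a)$ has spinor norm $a$. Strong approximation for the spin group therefore gives $\widetilde G=\Or(T_\Q)K$. Hence $\Sh/K$ is a model of $X$ over $\Q$, and this is the model we use. It is geometrically connected, since the isometry $\tau\in\Gamma$ of Lemma~\ref{lem:real} below exchanges the two components of $\D$.

Let $V$ be the quotient of $T/\ell T$ by its radical $\F_\ell u$. It has basis $e,f,r$, and
\[
P=\Or(V)/\{\pm1\}\cong\SO(V)\cong\PGL_2(\F_\ell).
\]
Let $K'$ be the kernel of $K\to P$, and put $Y=\Sh/K'$.

\begin{lemma}\label{lem:cover}
Over a dense open subset of $X$, the map $Y\to X$ is a connected \'etale Galois cover over $\Q$ with group $P$. Its geometric monodromy group contains $\PSL_2(\F_\ell)$.
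\end{lemma}

\begin{proof}
The translations by $\Lambda$, and their conjugates under the exchange of $e$ and $f$, map onto two opposite unipotent subgroups of $P$. These generate $\PSL_2(\F_\ell)$. The group $\mu(\widehat\Z^\times)$ maps onto $P/\PSL_2(\F_\ell)$. Thus $K/K'=P$, and
\[
Y(\C)=\Gamma\backslash(\D\times P).
\]
The group $P$ acts freely above the locus where $\Gamma/\{\pm1\}$ does. By the reciprocity law for connected components \cite[\S2.6]{Deligne}, the Galois group of $\Q$ permutes the geometric components of $Y$ through $\mu\circ\chi^{\pm1}$, where $\chi$ is the cyclotomic character. This action is transitive.
\end{proof}

\subsection{Totally real fibers}
We use the theorem of Milne and Shih \cite{MS}. On a Shimura variety of abelian type with real reflex field, complex conjugation acts by $[h,g]\mapsto[\eta(h),g]$, where $\eta(h)$ is the point whose Hodge cocharacter is the complex conjugate of that of $h$. For our datum $\eta(z)=\bar z$. Complex conjugation on $Y(\C)$ is therefore
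\begin{equation}\label{eq:conj}
[z,g]\longmapsto[\bar z,g].
\end{equation}

\begin{lemma}\label{lem:real}
The points of $X(\R)$ whose fibers in $Y(\C)$ consist of real points are Zariski dense in $X$.
\end{lemma}

\begin{proof}
Let $\tau$ fix $e,f,r$ and negate $u$. Then $\tau=-\sigma_r\mu(-1)$ lies in $\Gamma$, and $\tau$ acts trivially on $V$. If $w=ar+ibu$ with $a\in\R$ and $b>0$, then $\bar z=\tau z$. By \eqref{eq:conj}, the conjugate of $[z,g]$ is
\[
[\tau z,g]=[z,\tau^{-1}g]=[z,g]
\]
for every $g\in P$. No nonzero holomorphic function on a component of $\D$ vanishes at all these points $w$, so their images are Zariski dense.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Choose $(m,n)$ by Theorem~\ref{thm:rational}. Let $X^\circ\subset X$ be a dense open set that is isomorphic over $\Q$ to an open subset of $\A^2$, and over which Lemma~\ref{lem:cover} holds. The points of $X^\circ(\R)$ with totally real fiber form an open set, which is nonempty by Lemma~\ref{lem:real}. Hilbert's irreducibility theorem is compatible with real approximation \cite[Chapter 3]{Topics}. This open set therefore contains a rational point whose fiber is the spectrum of a field. That field is totally real and has group $P$. Since the geometric monodromy is nontrivial, we can also require it not to lie in a given number field. This gives infinitely many fields. \qed

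\section{The case of dimension three}\label{sec:three}

We prove Theorem~\ref{thm:rational} by finding a pencil of rational curves on $X=X_{m,n}$. One fiber will be a tree of boundary curves and modular curves.

\subsection{The boundary}
Let $\mathcal C\subset\Lambda_\R$ be the component of $\{q>0\}$ containing $u$. Let $\D^+$ be the corresponding component of $\D$, and $\Gamma^+$ its stabilizer. The double cover $X_1=\Sh/(K\cap G(\A_f))$ of $X$ is a Hilbert modular surface. Its Baily--Borel compactification is defined over $\Q$ \cite[Chapter 12]{Pink}, and hence so is the minimal resolution $\overline X_1$ of its cusps. Put $\overline X=\overline X_1/\langle\sigma_r\rangle$.

We recall the resolution of the cusp $\Q e$ from \cite[\S2]{Hir}. The stabilizer of $e$ in $\Gamma^+$ is $\Lambda\rtimes\Delta$, where $\Delta\le\Or(\Lambda)$ is an infinite dihedral group containing $\sigma_r$. The quotient $\Lambda\backslash\D^+$ is open in the torus $\Lambda\otimes\C^\times$. Each lattice point $v$ on the boundary of the convex hull of $\Lambda\cap\mathcal C$ gives a toric boundary curve. If $v',v''$ are the neighbors of $v$ and $v'+v''=bv$, this curve has self-intersection $-b$. Dividing by $\Delta$ gives $\overline X$ near the cusp. Let $S_v$ be the image of the curve.

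If $q(v'),q(v),q(v'')$ are distinct, no nontrivial element of $\Delta$ fixes $v$ or sends it to a neighbor. In that case $S_v$ is smooth and $S_v^2=-b$.

Let $t$ be the largest odd integer with $N_t>0$, and assume $t\ge3$. Every point of $\Lambda\cap\mathcal C$ has $u$-coordinate at least $1/2$. Hence $v_{-t},\dots,v_t$ are the lattice points on an edge of the hull, and $\sigma_r$ is the only nontrivial element of $\Delta$ preserving this edge. Write $S_k=S_{v_k}$. We have $v_{k-2}+v_{k+2}=2v_k$, and $\sigma_r$ exchanges the two toric coordinates at the node between $v_{-1}$ and $v_1$. Thus $S_1,S_3,\dots,S_t$ form a chain. The curves $S_k$ with $k<t$ are smooth rational curves in the smooth locus, with
\begin{equation}\label{eq:chain}
S_1^2=-1,\qquad S_k^2=-2\quad(1<k<t).
\end{equation}

\subsection{Modular curves}
For $v=(hu+ar)/2\in\Lambda$ put
\[
\rho_v=\frac a{2n}u+\frac h{2m}r .
\]
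The map $v\mapsto\rho_v$ is an isomorphism $\Lambda\to\Lambda^*$, and
\[
(\rho_v,v)=0,\qquad(\rho_v,u)=a,\qquad(\rho_v,r)=-h,\qquad
(\rho_v,\rho_{v'})=-\frac{(v,v')}{mn}.
\]
Since $\sigma_r(x)=x+(x,r)r/m$, the definition of $\Gamma$ gives
\begin{equation}\label{eq:congruence}
\gamma\rho_v\in\pm\rho_v+T+\Z\,r/m\qquad(\gamma\in\Gamma).
\end{equation}

Let $v\in\Lambda\cap\mathcal C$ be primitive, with $N=q(v)$. Put $L_v=\Z e+\Z f+\Z v=T\cap\rho_v^\perp$. In tube coordinates, $\D^+\cap\rho_v^\perp$ is the half-plane $\{\zeta v:\operatorname{Im}\zeta>0\}$. Let $C_v$ be the closure of its image in $\overline X$. The isometries of $L_v$ that preserve this half-plane and act trivially on $L_v^*/L_v$ act on it through $\Gamma_0(N)^+$ \cite[Theorem 7.1]{Dol}. The action is faithful for $N>1$, and then $\Gamma_0(N)$ is the subgroup of determinant one. These isometries extend to elements of $\Gamma^+$ fixing $\rho_v$.

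The inclusion $\SO(L_v\otimes\Q)\subset G$ is a morphism of Shimura data. It gives a map $X_0(N)\to\overline X$ over $\Q$ with image $C_v$. If $v$ is on the boundary of the hull, the rational cusp $\infty$ maps to a point of $S_v$ lying on no other boundary curve. Consequently \emph{all the curves $C_v$ and $S_v$ are defined over $\Q$.}

\begin{lemma}\label{lem:disjoint}
Let $v,v'\in\Lambda\cap\mathcal C$ be primitive with $(v,v')<n/2$, and let $\gamma\in\Gamma$. If some point of $\D$ is orthogonal to both $\rho_v$ and $\gamma\rho_{v'}$, then $\gamma\rho_{v'}=\pm\rho_v$.
\end{lemma}

\begin{proof}
By \eqref{eq:congruence}, we have $(\rho_v,\gamma\rho_{v'})\in\pm(\rho_v,\rho_{v'})+\frac1m\Z$. The hypothesis says that $|(\rho_v,\rho_{v'})|<\frac1{2m}$. Hence
\[
(\rho_v,\gamma\rho_{v'})^2\ge(\rho_v,\rho_{v'})^2\ge(\rho_v,\rho_v)(\rho_{v'},\rho_{v'}),
\]
where the second inequality holds because $\Lambda$ has signature $(1,1)$. The real vectors orthogonal to a point of $\D$ form a negative definite plane. By Cauchy--Schwarz, $\rho_v$ and $\gamma\rho_{v'}$ are proportional. Both are primitive in $T^*$.
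\end{proof}

The lemma applies to $v_j,v_k$ for all odd $1\le j,k\le t$, since $(v_j,v_k)=(n-mjk)/2$. Write $\rho_k=\rho_{v_k}$ and $C_k=C_{v_k}$.

Near a cusp of the surface, each branch of $C_v$ lifts to a coset of a one-parameter subgroup of the torus. This subgroup determines a ray in the cone, which we call the \emph{direction} of the branch.

\begin{lemma}\label{lem:stabilizer}
Let $1\le k\le t$ be odd, with $N_k\ge5$.
\begin{enumerate}
\item The stabilizer of $\rho_k$ in $\Gamma^+$ is $\Gamma_0(N_k)^+$.
\item The direction of any branch of $C_k$ at the cusp $\Q e$ contains a vector $y\in\Lambda$ with $q(y)=N_k$. If the direction lies in the closed cone spanned by $v_{-t}$ and $v_t$, the branch is the one given by the cusp $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\gamma\rho_k=\rho_k$. We have $2\rho_k\notin T+\Z r/m$, because $-\frac1m<(2\rho_k,\rho_k)<0$. So $\gamma$ does not act on $T^*/T$ as $-1$ or $-\sigma_r$. If it acts as $\sigma_r$, then $r/m\in T$, and $\sigma_r$ acts trivially. Thus $\gamma$ is trivial on $T^*/T$. The projection $T^*\to L_{v_k}^*$ is onto, so $\gamma$ is also trivial on $L_{v_k}^*/L_{v_k}$.

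(2) A branch at $\Q e$ is cut out by a vector $\gamma\rho_k$ orthogonal to $e$. Write $\gamma\rho_k=\rho_y+je$ with $y=(hu+ar)/2\in\Lambda$ and $j\in\Z$. Then $q(y)=N_k$, and the direction contains $\pm y$. Pairing \eqref{eq:congruence} with $u$ gives $a\equiv\pm k\pmod n$.

If the direction lies in the stated cone, then $|a|\le t|h|$, and so $N_k\ge N_th^2\ge h^2$. Thus $|a|$ and $k$ are both at most $t\sqrt{N_k}<n/2$. It follows that $a=\pm k$ and $h=\pm1$. After multiplying $\gamma$ by suitable elements of $\{\pm1\}$, $\langle\sigma_r\rangle$ and $\Lambda$, we have $\gamma\rho_k=\rho_k$.
\end{proof}

We now choose a smooth model $Z$ of $X$ adapted to a finite set of the curves $C_v$. On $\overline X_1$, blow up each node of the boundary that lies on the preimage of one of these curves, and repeat until there is no such node. This inserts the directions of all their branches into the fans. Then divide by $\sigma_r$ and take the minimal resolution. All these steps are defined over $\Q$. We keep the same names for strict transforms.

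\begin{proposition}\label{prop:comb}
On a model $Z$ adapted to them, the curves $C_k$ with $1\le k\le t$ and $N_k\ge5$ are smooth and pairwise disjoint. The curve $C_k$ meets $S_1\cup\dots\cup S_t$ once, transversally, at a point lying only on $S_k$. Moreover \eqref{eq:chain} holds on $Z$, and
\[
C_k\cong X_0(N_k)^+,\qquad C_k^2=-c(N_k).
\]
\end{proposition}

\begin{proof}
Put $N=N_k$. By Lemma~\ref{lem:disjoint}, distinct $\Gamma^+$-translates of the half-planes in question are disjoint. In particular, the stabilizer in $\Gamma^+/\{\pm1\}$ of a point of $\D^+\cap\rho_k^\perp$ is its stabilizer in $\Gamma_0(N)^+$.

At the boundary, a coset of a one-parameter subgroup crosses the curve belonging to its direction transversally, and different cosets cross at different points. A reflection of the fan fixing such a point would therefore preserve the coset. This cannot happen, since $w_N$ fixes no cusp of $X_0(N)$ for $N\ge5$. Together with Lemma~\ref{lem:stabilizer}, this proves the incidence statements and shows that no blow-up affects \eqref{eq:chain}.

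Along the half-plane, the tangent bundle of $\D$ splits as
\[
\operatorname{Hom}\bigl(\C z,(z^\perp\cap L_{v_k,\C})/\C z\bigr)\oplus\operatorname{Hom}(\C z,\C\rho_k).
\]
The first summand is tangent to the half-plane and the second is normal. They differ by the determinant character of $\Gamma_0(N)^+$. Sections of the normal bundle are therefore modular forms of weight $-2$ with this character. At a cusp, a constant normal vector in tube coordinates becomes an invariant vector field on the torus, and it generates the normal bundle at the boundary. So, before the singular points are resolved, $C_k^2$ is the degree $-\psi(N)/12$ of the bundle of forms of weight $-2$.

At a fixed point of $w_N$, the stabilizer acts by $\operatorname{diag}(-1,1)$. Both the surface and the curve are smooth there. The other elliptic points are $\nu_2(N)/2$ points of order two and $\nu_3(N)/2$ points of order three, where the stabilizer acts by scalars. Resolving such a point leaves $C_k$ smooth and lowers $C_k^2$ by $1/2$ or $1/3$, respectively. This gives \eqref{eq:c}.
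\end{proof}

\subsection{Pencils of rational curves}

\begin{lemma}\label{lem:pencil}
Let $F$ be a smooth curve of genus zero with $F^2=0$ on a smooth projective surface, both defined over $\Q$. Suppose that $F$ has positive intersection with some rational curve, and odd intersection with some divisor defined over $\Q$. Then the surface is rational over $\Q$.
\end{lemma}

\begin{proof}
Over $\C$, the curve $F$ is a fiber of a ruling. The base is dominated by a rational curve, so the ruling is given by the pencil $|F|$. It is therefore a map to $\PP^1$ over $\Q$. The generic fiber has genus zero and a divisor of odd degree, so it is a projective line.
\end{proof}

Call an odd index $1\le k\le t$ \emph{admissible} if $N_k\ge5$ and $X_0(N_k)^+$ has genus zero.

\begin{proposition}\label{prop:criterion}
The surface $X_{m,n}$ is rational over $\Q$ in each of the following cases.
\begin{enumerate}
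\item[(I)] There is an admissible $k$ with $m(k+2c(N_k))^2<n$.
\item[(II)] There are admissible $k<k'$ with $k'\ge5$, $m(k'+2)^2<n$, $c(N_{k'})=2$ and $c(N_k)=2+(k'-k)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:chain}, we can contract $S_1,S_3,\dots,S_j$ in this order over $\Q$, for any $j<t$. If $k\le j$, this raises $C_k^2$ by $1+(j-k)/2$. The image of $C_k$ is smooth and meets $S_{j+2}$ once, transversally.

In case (I), take $j=k+2c(N_k)-2$. Then $C_k$ acquires self-intersection zero, and Lemma~\ref{lem:pencil} applies with the curve $S_{j+2}$.

In case (II), take $j=k'$. Then $C_k$ and $C_{k'}$ become $(-1)$-curves that meet transversally in one point. Contracting one of them gives a smooth rational curve of self-intersection zero. Its total transform on $Z$ is
\[
F=C_k+C_{k'}+\sum_{i\le k'}\Bigl(2+\frac{k'-\max(i,k)}2\Bigr)S_i .
\]
We have $F\cdot S_{k'+2}=2$. Put $i=k'-2$ if $k<k'-2$, and $i=1$ otherwise. Then $F\cdot C_i=3$ by Proposition~\ref{prop:comb}, and Lemma~\ref{lem:pencil} applies.
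\end{proof}

The tables in \S\ref{sec:tables} apply this proposition to every prime of Theorem~\ref{thm:A} except $67$, $107$ and $269$.

\subsection{The remaining three primes}
Here we also use the curve $S_t$. Put $y=3v_t-v_{t-2}$ and take the following data.
\[
\begin{array}{c|c|c|l|c}
\ell&(m,n)&t&N_1,N_3,\dots,N_t&q(y)\\\hline
67&(2,134)&7&33,29,21,9&6\\
107&(2,214)&9&53,49,41,29,13&14\\
269&(1,269)&15&67,65,61,55,47,37,25,11&13
\end{array}
\]
In each case $y\in\mathcal C$, while $2v_t-v_{t-2}\notin\mathcal C$. So $y$ is the next point of the hull, and $S_t^2=-3$.

For $\ell=269$, use $C_9$ and $C_{15}$. They have prime levels $47$ and $11$, so each has one cusp. Contract the $(-1)$-curve $C_{15}$ and then $S_1,\dots,S_{15}$. This raises $C_9^2$ from $-4$ to $0$, and the image meets $S_y$ once. Lemma~\ref{lem:pencil} applies.

For $\ell=67$, use $C_3$ and $C_7$, of levels $29$ and $9$. The curve $C_3$ has one cusp. Since $q(av_7+by)=9a^2+22ab+6b^2$, the only vector with $q=9$ in the cone spanned by $v_7$ and $y$ is $v_7$. By Lemma~\ref{lem:stabilizer}(2), the second cusp of $C_7$ causes no blow-up on $S_7$ and does not lie on $S_y$. Contract $C_7$ and then $S_1,\dots,S_7$. This raises $C_3^2$ from $-3$ to $0$, and we conclude as before.

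For $\ell=107$, the next point of the hull after $y$ is $2y-v_9$, with $q=1$. Hence $S_y^2=-2$. We also use the curve $C_y$. The products of $y$ with $y,v_9,v_7$ are $28,34,74$, all less than $n/2$. So Lemma~\ref{lem:disjoint} applies to these three pairs.

We determine the stabilizer of $\rho_y$. The $2$-part of $T^*/T$ is $(\Z/2)^2$, and its only nontrivial isometry is $\sigma_r$. Hence $\Gamma=\Or(T)$. Since $(y,\Lambda)=2\Z$, an isometry of $L_y$ extends to an isometry of $T$ fixing $\rho_y$ exactly when it is trivial on the subgroup $2\Z/28$ of $L_y^*/L_y=\Z/28$. This holds for the Atkin--Lehner element $w_2\in\SO(L_y)$ and fails for $-1$. The stabilizer is therefore $\langle\Gamma_0(14),w_2,w_{14}\rangle$, with determinant one subgroup $\langle\Gamma_0(14),w_2\rangle$.

That subgroup has no elliptic elements, because $\Gamma_0(14)$ has none and $-4,-8$ are nonsquares modulo $7$. The Atkin--Lehner group permutes the four cusps of $X_0(14)$ simply transitively. The proof of Proposition~\ref{prop:comb} now shows that $C_y$ is a smooth rational curve with one cusp and $C_y^2=-\psi(14)/24=-1$.

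The curves $C_5,C_7,C_9$ have prime levels $41,29,13$, and $C_7^2=-3$, $C_9^2=-2$. Contract $S_1,\dots,S_7$, then $C_y$ and $S_y$, and then $S_9$. This makes $C_7$ and $C_9$ into $(-1)$-curves meeting transversally once. The corresponding fiber on $Z$ is
\[
F=C_7+C_9+3(S_1+S_3+S_5+S_7)+2(S_9+S_y+C_y).
\]
The curve $C_5$ is rational and $F\cdot C_5=3+2\,C_y\cdot C_5$ is odd. Lemma~\ref{lem:pencil} applies. This proves Theorem~\ref{thm:rational}, and with it Theorem~\ref{thm:A}. \qed

\section{The case of large dimension}\label{sec:large}

In this section $\ell\in\{3,5\}$, the integer $d\ge215$ is odd, and $t$ is a coordinate on $\PP^1$. Recall that the $\ell$-torsion of an elliptic surface is unramified at a fiber of type $\mathrm I_w$ exactly when $\ell\mid w$.

\begin{proposition}\label{prop:curve}
There is a semistable elliptic curve $E/\Q(t)$ with the following properties.
\begin{enumerate}
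\item The points of $\A^1(\C)$ at which $E[\ell]$ ramifies are $d$ nonzero real numbers $t_1,\dots,t_d$.
\item The fiber at $t_i$ has type $\mathrm I_{w_i}$ with $w_i\in\{1,2,4\}$. Exactly two of the $w_i$ equal $2$, and the corresponding $t_i$ are rational.
\item The fibers at the positive $t_i$ are split over $\R$ and those at the negative $t_i$ are nonsplit, or the other way around.
\item The geometric monodromy group of $E[\ell]$ is $\SL_2(\F_\ell)$.
\end{enumerate}
\end{proposition}

We first construct the curve over $\R$ and then approximate it over $\Q$.

\subsection{A real elliptic surface}
Call a geodesic of the upper half-plane a \emph{mirror} if it is an $\SL_2(\Z)$-translate of $\operatorname{Re}z=0$ or $\operatorname{Re}z=1/2$. The modular function $j$ is real on a mirror and equals $1728$ at exactly one of its points. The half-turn about that point lies in $\PSL_2(\Z)$ and exchanges the two ends of the mirror.

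Consider an ideal polygon bounded by mirrors. To define the \emph{width} of a vertex, move it to $\infty$ by $\SL_2(\Z)$ and take twice the Euclidean distance between the two adjacent sides.

Let $b=4$ if $\ell=3$ and $b=3$ if $\ell=5$. The quadrilateral $Q$ with vertices $\infty,0,1/b,1/2$ is bounded by mirrors. Its widths are $1,8,1,2$ if $\ell=3$, and $1,6,2,3$ if $\ell=5$. In both cases the last two widths add up to $\ell$.

Attach a second copy of $Q$ by the half-turn on the side $(1/b,1/2)$. Attach a third copy by the half-turn on the opposite side of the second, and continue. With an even number $g$ of copies we obtain an ideal polygon $\Pi$. It has two \emph{end sides}, each a copy of $(\infty,0)$. Along each of the two remaining arcs of its boundary, in one direction or the other, the widths are
\[
1,\ \ell,\ 2b+1,\ \ell,\ \dots,\ 2b+1,\ \ell,\ 2b .
\]
There are $g$ vertices of width $\ell$. Call the others \emph{ordinary}. Their total width is $(12-\ell)g$.

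Since $d\ge215$, we can write
\[
d=(12-\ell)g-2-w_\infty-3h,\qquad g\ge26\text{ even},\quad 1\le w_\infty\le3,\quad 0\le h\le5 .
\]
By cutting $\Pi$ along rays of mirrors that run into a vertex, we can divide the vertex into cusps of any positive integral widths with the same sum. We take the rays short enough that they are disjoint and $|j|>1728$ on them. Divide the ordinary vertices into one cusp of width $w_\infty$ adjacent to an end side, two further cusps of width $2$, $h$ cusps of width $4$, and cusps of width $1$. Apart from the first, there are exactly $d$ of these cusps.

The slit polygon is simply connected. Let $\varphi$ be a conformal map onto it from the upper half of the $t$-plane. By Schwarz reflection, $J=j\circ\varphi$ extends to a real rational function. Its poles are the real points corresponding to the cusps, and the order of each pole is the width of the cusp. Thus $\deg J=12g$.

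The map $\varphi$ is locally biholomorphic in the interior and along the sides of $\Pi$. So all zeros of $J$ are triple and all zeros of $J-1728$ are double. Choose the coordinate so that $J(\infty)\ne0,1728,\infty$. Then
\[
J=\frac{1728A^3}{A^3-B^2}
\]
for coprime $A,B\in\R[t]$ of degrees $4g$ and $6g$. The curve
\[
E_\R:\quad y^2=x^3-3Ax+2B
\]
has invariant $J$ and is semistable. It has a fiber $\mathrm I_w$ at each cusp of width $w$.

At such a fiber the cubic is $(x-\xi)^2(x+2\xi)$ with $\xi^3=B$, so the fiber is split over $\R$ exactly when $B>0$. The polynomial $B$ changes sign once on each side of $\Pi$, and never on a slit. Hence the ordinary cusps on one long arc are all split, and those on the other are all nonsplit.

Finally, consider the end side that is not adjacent to the chosen cusp of width $w_\infty$. The local monodromies at its two ends are simultaneously conjugate to parabolic elements fixing $\infty$ and $0$, with widths prime to $\ell$. Modulo $\ell$ they generate $\SL_2(\F_\ell)$.

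\subsection{A curve over $\Q$}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Put $\alpha=(\ell-1)/2\in\{1,2\}$. Let $D\in\R[t]$ be the monic polynomial of degree $g$ vanishing at the $g$ vertices of width $\ell$. Near each root of $D$, the cubic has a critical point $\xi(t)$ passing through the node, and its critical value vanishes to order $\ell$. Since $\alpha g\le2g$, we can translate $x$ by a polynomial of degree at most $2g$ that agrees with $\xi(t)$ modulo $D^\alpha$. The equation becomes $y^2=\Phi(x,t)$, where
\[
\Phi=x^3+a_2x^2+2a_4D^\alpha x+a_6D^{2\alpha}
\]
and $a_2,a_4,a_6$ have degrees at most $2g$, $(4-\alpha)g$, $(6-2\alpha)g$. Each of these bounds is at least $2g$.

The discriminant of $\Phi$ is congruent to $4D^{2\alpha}a_2^2(a_4^2-a_2a_6)$ modulo $D^\ell$, and $a_2$ is prime to $D$. So the discriminant is divisible by $D^\ell$ exactly when
\begin{equation}\label{eq:cond1}
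a_4\equiv\beta a_2,\qquad a_6\equiv\beta^2a_2\pmod D
\end{equation}
for some polynomial $\beta$ of degree less than $g$.

Let $p_i$ run through the chosen cusp of width $w_\infty$ and the other ordinary cusps of width $2$ or $4$. Their widths $e_i$ add up to at most $27$. For each $i$ there is a polynomial $\xi_i$ with
\begin{equation}\label{eq:cond2}
\Phi(\xi_i,t)\equiv\partial_x\Phi(\xi_i,t)\equiv0\pmod{(t-p_i)^{e_i}} .
\end{equation}
Conversely, \eqref{eq:cond2} forces $(t-p_i)^{e_i}$ to divide the discriminant.

Given $D,\beta,a_2,p_i,\xi_i$, conditions \eqref{eq:cond1} and \eqref{eq:cond2} prescribe exactly the remainders of $a_4$ and $a_6$ on division by $D\prod(t-p_i)^{e_i}$. These remainders are rational functions over $\Q$ of the given data, regular at our real point. The divisor has degree at most $g+27\le2g+1$, so the remainders respect the degree bounds, and the two quotients are unconstrained within those bounds.

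We may therefore replace the data and the two quotients by nearby rational ones. The resulting curve $E/\Q(t)$ is close to $E_\R$ and keeps all its multiple fibers. The other roots of the discriminant are simple and real, so they stay simple and real. Semistability, the splitting types and the monodromy are unchanged.

Apply a M\"obius transformation over $\Q$ that sends the chosen cusp of width $w_\infty$ to $\infty$, and a rational point of the opposite end side to $0$. Then (1)--(4) hold.
\end{proof}

\subsection{The monodromy of the twists}
Let $M$ be the complement of $t_1,\dots,t_d$ in $\A^1_\Q$. For $s\in M$, let $E_s$ be the quadratic twist of $E$ by $t-s$. Let $\mathcal F_s$ be the direct image on $\PP^1$ of the local system $E_s[\ell]$, and put
\[
V_s=H^1(\PP^1_{\overline\Q},\mathcal F_s).
\]
These spaces form a local system on $M$. The Weil pairing and Poincar\'e duality give it a nondegenerate symmetric form with values in $\F_\ell$. We obtain a representation $\pi_1(M)\to\Or(V)$.

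The sheaf $\mathcal F_s$ has no $H^0$ or $H^2$, by property (4). Its stalk has dimension one at each $t_i$. It is zero at $s$ and at $\infty$, where the monodromy is minus a unipotent matrix. The Euler characteristic formula gives $\dim V=d+2+2-4=d$.

Geometrically, $V$ is the middle convolution of $E[\ell]$ with the quadratic character \cite{Katz}. We use its description by Dettweiler and Reiter \cite{DR}, which holds over any coefficient field; see also \cite{DW}. Write the monodromy of $E[\ell]$ at $t_i$ as $x\mapsto x+w_i\langle x,\delta_i\rangle\delta_i$. Then $V$ is absolutely irreducible, and it has a basis $\epsilon_1,\dots,\epsilon_d$ such that the monodromy at $s=t_i$ is the reflection $R_i$ in $\epsilon_i$. Up to a common scalar,
\begin{equation}\label{eq:gram}
(\epsilon_i,\epsilon_i)=2w_i,\qquad
(\epsilon_i,\epsilon_j)=\pm w_iw_j\langle\delta_i,\delta_j\rangle\quad(i\ne j).
\end{equation}
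Since $E[\ell]$ is unipotent at $\infty$, the monodromy of $V$ at $\infty$ is minus a unipotent element.

\begin{lemma}\label{lem:big}
The group generated by $R_1,\dots,R_d$ contains $\Omega(V)$.
\end{lemma}

\begin{proof}
We use the classification of finite reflection groups by Wagner \cite{Wagner} and Zalesskii--Serezhkin \cite{ZS}. Over $\F_\ell$ and in dimension at least $10$, an absolutely irreducible subgroup of $\Or(V)$ generated by reflections is of one of three kinds. It contains $\Omega(V)$, or it is monomial over $\overline\F_\ell$, or it is a symmetric group whose reflections are its transpositions.

In the last two cases each reflection moves at most two coordinates or letters. Among distinct commuting reflections, at most two move a given coordinate or letter. So a reflection fails to commute with at most four members of a set of commuting reflections.

By \eqref{eq:gram}, the reflections $R_i$ and $R_j$ commute exactly when $\delta_i$ and $\delta_j$ are proportional. There are at most six lines in $\F_\ell^2$, so five of the $\delta_i$ lie on one line. By property (4), some $\delta_j$ lies off that line. This excludes the last two cases.
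\end{proof}

\subsection{Complex conjugation}

\begin{lemma}\label{lem:scalar}
For real $s$ close to $0$, complex conjugation acts on $V_s$ as a scalar.
\end{lemma}

\begin{proof}
For an $\F_\ell$-space $W$ with an involution, put $\operatorname{sgn}W=\dim W^+-\dim W^-\in\Z$. This is additive in exact sequences. Compute the cohomology of $\mathcal F_s$ from a triangulation of $\PP^1(\C)$ that is stable under conjugation, contains $\PP^1(\R)$ as a subcomplex, and has $s$, $\infty$ and the $t_i$ among its vertices.

The nonreal cells are exchanged in pairs, so they contribute $0$ to the alternating sum of $\operatorname{sgn}$. On a real cell where $\mathcal F_s$ is lisse, conjugation has determinant $-1$ by the Weil pairing, so such a cell also contributes $0$. This includes the $g$ fibers of type $\mathrm I_\ell$. The stalks at $s$ and $\infty$ vanish.

At $t_i$ the stalk is the $\ell$-torsion of a real torus. It contributes $-1$ if the fiber of $E_s$ is split and $+1$ otherwise. Twisting by $t-s$ reverses the type at the negative $t_i$ and preserves it at the positive ones. By property (3), all $d$ contributions are equal. Thus $\operatorname{sgn}V_s=\pm d=\pm\dim V_s$.
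\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Since $d$ is odd, $\Or(V)/\{\pm1\}\cong\SO(V)$. Let $\theta\colon\Or(V)\to\{\pm1\}$ be the character with kernel $\pm\Omega(V)$. By \eqref{eq:gram}, we have $\theta(R_i)=\varepsilon\bigl(\frac{w_i}\ell\bigr)$ for a sign $\varepsilon$ independent of $i$. The character $\theta$ is trivial on the monodromy at $\infty$, so
\[
1=\prod_{i=1}^d\theta(R_i)=\varepsilon^d\Bigl(\frac2\ell\Bigr)^2=\varepsilon .
\]
Now $2$ is a nonsquare modulo $3$ and modulo $5$. So the double cover of $M$ defined by $\theta$ is branched exactly at the two rational points with $w_i=2$. Its compactification is a conic with a rational point, and hence is $\PP^1_\Q$.

On this double cover, the arithmetic image in $\Or(V)/\{\pm1\}$ lies in $\Omega(V)$. The geometric image contains the perfect group $\Omega(V)$, by Lemma~\ref{lem:big}. This gives the regular extension. By Lemma~\ref{lem:scalar}, the points of the conic above real $s$ near $0$ are real and have totally real fibers. Hilbert's irreducibility theorem with real approximation gives the required specializations. \qed

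\section{Even representations}\label{sec:even}

\begin{corollary}\label{cor:even}
Let $\ell$ be one of the primes of Theorem~\ref{thm:A}.
\begin{enumerate}
\item There are infinitely many twist classes of even representations $\Gal(\overline\Q/\Q)\to\GL_2(\overline\F_\ell)$ whose image contains $\SL_2(\F_\ell)$.
\item Some totally real quartic field has a totally real Galois extension with group $\SL_2(\F_\ell)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $L$ be a field given by Theorem~\ref{thm:A}. By Tate's theorem \cite[\S6]{Serre77}, we have $H^2(\Q,\overline\F_\ell^\times)=0$. So the projective representation cut out by $L$ lifts to $\GL_2(\overline\F_\ell)$. Complex conjugation lifts to a scalar of order at most two, which has determinant one. The commutator subgroup of the image is $\SL_2(\F_\ell)$. This proves (1).

Let $F$ be the quadratic subfield of $L$. The obstruction to lifting $\Gal(L/F)=\PSL_2(\F_\ell)$ to $\SL_2(\F_\ell)$ is a class in $\operatorname{Br}(F)[2]$ that is trivial at the real places. Choose a totally real quadratic extension $F'/F$ that is nonsplit at each place where this class is nontrivial. A lift exists over $F'$. It is surjective, because $\PSL_2(\F_\ell)$ is simple and $\SL_2(\F_\ell)$ is perfect. As in \cite[\S2.4]{Kar}, twisting by a quadratic character with suitable signs at the real places makes every complex conjugation act trivially.
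\end{proof}

\section{The computations}\label{sec:tables}

Formula \eqref{eq:c} gives the following values.
\[
\begin{array}{c|c|c|c|c|c|c}
c(N)&1&2&3&4&5&6\\\hline
N&7,8,9,11&13,15,16,17,19,23&25,27,29,31&24,26,32,41,47&39,59&71
\end{array}
\]
For each of these $N$, the curve $X_0(N)^+$ has genus zero. Indeed, either $X_0(N)$ has genus at most one and $w_N$ has a fixed point, or $w_N$ is its hyperelliptic involution \cite{Ogg}.

Table~\ref{tab:I} lists the instances of Proposition~\ref{prop:criterion}(I). To check a row, verify that $n=4N_k+mk^2$ and $m(k+2c(N_k))^2<n$. Table~\ref{tab:II} lists the instances of case (II).

\begin{table}[ht]
\centering
\begin{tabular}{rrrrr|rrrrr|rrrrr}
\toprule
$\ell$&$m$&$n$&$k$&$N_k$&$\ell$&$m$&$n$&$k$&$N_k$&$\ell$&$m$&$n$&$k$&$N_k$\\
\midrule
5, 13&1&65&1&16 & 47&1&141&7&23 & 101&1&101&5&19\\
7, 11&1&77&1&19 & 53&1&53&3&11 & 103&1&309&5&71\\
17&1&85&3&19 & 59&2&118&1&29 & 109&1&109&3&25\\
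19&1&133&3&31 & 61&1&61&3&13 & 137&1&137&3&32\\
23&1&69&1&17 & 71&1&213&5&47 & 149&1&149&5&31\\
29&1&29&1&7 & 73&1&73&3&16 & 157&1&157&1&39\\
31&1&93&1&23 & 79&1&237&1&59 & 173&1&173&9&23\\
37&1&37&3&7 & 83&2&166&1&41 & 197&1&197&3&47\\
41&1&41&3&8 & 89&1&89&5&16 & 293&1&293&3&71\\
43&1&129&1&32 & 97&1&97&1&24 & &&&&\\
\bottomrule
\end{tabular}
\medskip
\caption{Pencils built from one modular curve.}\label{tab:I}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccc}
\toprule
$\ell$&113&127&151&167&181&229&317\\
\midrule
$(m,n)$&$(1,113)$&$(2,254)$&$(3,151)$&$(3,167)$&$(1,181)$&$(1,229)$&$(1,317)$\\
$(k,k')$&$(3,7)$&$(3,9)$&$(3,5)$&$(1,5)$&$(9,11)$&$(11,13)$&$(9,15)$\\
$(N_k,N_{k'})$&$(26,16)$&$(59,23)$&$(31,19)$&$(41,23)$&$(25,15)$&$(27,15)$&$(59,23)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Pencils built from two modular curves.}\label{tab:II}
\end{table}

\begin{thebibliography}{FGT10}

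\bibitem[Del79]{Deligne} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, part 2 (1979), 247--289.

\bibitem[DR00]{DR} M.~Dettweiler and S.~Reiter, \emph{An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. \textbf{30} (2000), 761--798.

\bibitem[DW06]{DW} M.~Dettweiler and S.~Wewers, \emph{Variation of local systems and parabolic cohomology}, Israel J. Math. \textbf{156} (2006), 157--185.

\bibitem[Dol96]{Dol} I.~Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. \textbf{81} (1996), 2599--2630.

\bibitem[EK14]{EK} N.~Elkies and A.~Kumar, \emph{K3 surfaces and equations for Hilbert modular surfaces}, Algebra Number Theory \textbf{8} (2014), 2297--2411.

\bibitem[FGT10]{FGT} T.~Finis, F.~Grunewald and P.~Tirao, \emph{The cohomology of lattices in $\SL(2,\C)$}, Experiment. Math. \textbf{19} (2010), 29--63.

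\bibitem[Hal08]{Hall} C.~Hall, \emph{Big symplectic or orthogonal monodromy modulo $\ell$}, Duke Math. J. \textbf{141} (2008), 179--203.

\bibitem[Hir73]{Hir} F.~Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math. \textbf{19} (1973), 183--281.

\bibitem[Kar26]{Kar} E.~E. Karabiyik, \emph{The groups $\SL_2(\F_{13})$ and $\SL_2(\F_{19})$ are Galois over $\Q$}, arXiv:2609.03946.

\bibitem[Kat96]{Katz} N.~Katz, \emph{Rigid local systems}, Ann. of Math. Stud. 139, Princeton Univ. Press, 1996.

\bibitem[Kl\"u00]{Kluners} J.~Kl\"uners, \emph{A polynomial with Galois group $\SL_2(11)$}, J. Symbolic Comput. \textbf{30} (2000), 733--737.

\bibitem[K\"on17]{Konig} J.~K\"onig, \emph{Computation of Hurwitz spaces and new explicit polynomials for almost simple Galois groups}, Math. Comp. \textbf{86} (2017), 1473--1498.

\bibitem[LM26]{LM} D.~Lim and C.~Maire, \emph{Construction of non-odd Galois representations with large image}, arXiv:2608.04577.

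\bibitem[Mes94]{Mestre} J.-F. Mestre, \emph{Construction d'extensions r\'eguli\`eres de $\Q(T)$ \`a groupes de Galois $\SL_2(\F_7)$ et $\widetilde M_{12}$}, C. R. Acad. Sci. Paris S\'er. I \textbf{319} (1994), 781--782.

\bibitem[MS81]{MS} J.~S. Milne and K.-y. Shih, \emph{The action of complex conjugation on a Shimura variety}, Ann. of Math. \textbf{113} (1981), 569--599.

\bibitem[Ogg74]{Ogg} A.~Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France \textbf{102} (1974), 449--462.

\bibitem[Ore03]{Orevkov} S.~Yu. Orevkov, \emph{Riemann existence theorem and construction of real algebraic curves}, Ann. Fac. Sci. Toulouse Math. \textbf{12} (2003), 517--531.

\bibitem[Pin90]{Pink} R.~Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209, 1990.

\bibitem[Rei99]{Reiter} S.~Reiter, \emph{Galoisrealisierungen klassischer Gruppen}, J. Reine Angew. Math. \textbf{511} (1999), 193--236.

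\bibitem[Ser77]{Serre77} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem[Ser08]{Topics} J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem[Son80]{Sonn} J.~Sonn, \emph{$\SL(2,5)$ and Frobenius Galois groups over $\Q$}, Canad. J. Math. \textbf{32} (1980), 281--293.

\bibitem[Utt25]{Utt} P.~V. Uttenthal, \emph{Level-raising of even representations of tetrahedral type and equidistribution of lines in the projective plane}, arXiv:2310.14352v2.

\bibitem[Wag81]{Wagner} A.~Wagner, \emph{Determination of the finite primitive reflection groups over an arbitrary field of characteristic not two}, I--III, Geom. Dedicata \textbf{9} (1980) and \textbf{10} (1981).

\bibitem[ZS81]{ZS} A.~E. Zalesskii and V.~N. Serezhkin, \emph{Finite linear groups generated by reflections}, Math. USSR-Izv. \textbf{17} (1981), 477--503.

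\bibitem[Zyw14]{Zywina} D.~Zywina, \emph{The inverse Galois problem for orthogonal groups}, arXiv:1409.1151.

\end{thebibliography}

\end{document}
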